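# The self-dual quantum spectral curve and the spectrum of the $SL_2$ Hitchin system at genus 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawędzki and Tran-Ngoc-Bich proved that the $SL_2$ Hitchin system of a genus 2 curve is self-dual, obtained its Hamiltonians, and asked how their quantizations can be diagonalized. We answer this question for every smooth curve and every level $k$. For any complex $k$ we find a quantum spectral curve, which is an explicit ordinary differential operator of the third order. Self-duality acts on it by transposition. For integer $k\ge0$, a quadratic differential is a joint eigenvalue on the non-abelian theta functions of level $k$ exactly when this operator has two independent polynomial solutions. All relations among the quantum Hamiltonians are generated by the minors or the Pfaffians of one matrix of size $k+2$. The theta functions form a free module, of rank 1 or 4, over the resulting ring.

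## 1. Introduction

Hitchin [1] constructed integrable systems on the cotangent bundles of moduli spaces of holomorphic bundles over a curve. For the group $SL_2$ and a curve $\Sigma$ of genus 2,
$$\zeta^2=f(\lambda)=\prod_{s=1}^6(\lambda-\lambda_s),\qquad \lambda_s\ \text{distinct},$$
the moduli space is $\mathbb P^3$ [2]. Van Geemen and Previato [3] determined the Hamiltonians up to a factor. Gawędzki and Tran-Ngoc-Bich [4] removed this ambiguity by proving invariance under the exchange of the positions $q\in\mathbb C^4$ and the momenta $p\in\mathbb C^4$. The Hitchin map is then a constant multiple of
$$\sum_{s\ne t}\frac{r_{st}(q,p)}{(\lambda-\lambda_s)(\lambda-\lambda_t)}\,(d\lambda)^2,$$
with the polynomials $r_{st}$ recalled in Section 2. The angle variables were constructed in [5], and Heu and Loray [6] recovered the Hamiltonians by another method.

The quantum system is less well understood. The substitution $p=-i\partial_q$ turns $r_{st}$ into operators $\hat r_{st}$ on homogeneous functions of degree $k$, the level. We collect them into
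$$H(\lambda)=\frac{f(\lambda)}8\sum_{s\ne t}\frac{\hat r_{st}+\frac15k(k+4)}{(\lambda-\lambda_s)(\lambda-\lambda_t)}=H_0+H_1\lambda+H_2\lambda^2. \tag{1.1}$$
Up to additive constants, the operators $4H(\lambda_s)/f'(\lambda_s)$ are the commuting quantum Hamiltonians of [4]. They give the Knizhnik–Zamolodchikov–Bernard–Hitchin connection [7]. Their diagonalization was posed as a problem in the Conclusions of [4], and we know of no published solution. Here we carry the spectral curve and its self-duality over to the quantum system, and use them to solve that problem.

For $h(x)=h_0+h_1x+h_2x^2$ and $\partial=\partial_x$, put
$$L_k(h)=T+X_h,\qquad X_h=h\,\partial-\frac{k+1}2\,h',$$
$$T=f\,\partial^3-\frac{k-1}2\,f'\partial^2+\frac{k(k-1)}{10}\,f''\partial-\frac{(k+1)k(k-1)}{120}\,f'''. \tag{1.2}$$
In Section 3 we construct linear coordinates $w_0,\dots,w_3$ on $\mathbb C^4$ adapted to $f$. We use the chart
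$$w_0=1,\qquad w_1=\tfrac12(x+y),\qquad w_2=xy,\qquad x\neq y. \tag{1.3}$$
Section 4 proves the identity that ties (1.2) to the Hamiltonians.

**(A)** *For every $k\in\mathbb C$ and every holomorphic function $F(x,y)$,*
$$\sum_{j=0}^2H_j\Big(\frac{X_{x^j}F}{x-y}\Big)+\frac{TF}{x-y}=0. \tag{1.4}$$

Section 5 describes the action of self-duality and deduces a separation of variables.

**(B)** *The exchange of positions and momenta carries $H(\lambda)$ at level $k$ to $H(\lambda)$ at level $-k-4$, and*
$$L_{-k-4}(h)=-L_k(h)^t, \tag{1.5}$$
*where $t$ denotes the formal transpose. If $H(\lambda)\psi=h(\lambda)\psi$ at level $k$, then the integral $\oint\psi\,dw_3$ over a closed contour is annihilated by $L_k(h)$ in each of the variables $x$ and $y$.*

Now let $k\ge0$ be an integer. The non-abelian theta functions of level $k$ form the space $M$ of homogeneous polynomials of degree $k$ on $\mathbb C^4$. Let $V$ be the space of polynomials in $x$ of degree at most $k+1$, with its $SL_2$-invariant bilinear form
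$$(x^i,x^j)=(-1)^i\binom{k+1}{i}^{-1}\delta_{i+j,\,k+1}.$$
The operator $L_k(h)$ preserves $V$. The matrix
$$B(h)_{ij}=\big(L_k(h)x^i,\,x^j\big),\qquad 0\le i,j\le k+1,$$
is symmetric for even $k$ and skew for odd $k$. Let $I\subset\mathcal A=\mathbb C[h_0,h_1,h_2]$ be the ideal generated by its minors of order $k+1$ in the first case, and by its principal Pfaffians of order $k+1$ in the second. Set $\rho=1$ for even $k$ and $\rho=4$ for odd $k$, and let
$$d=\frac1\rho\binom{k+3}3.$$
Our main result is proved in Section 6.

**(C)** *For every smooth $\Sigma$ and every integer $k\ge 0$, the map $h_j\mapsto H_j$ identifies $\mathcal A/I$ with the algebra generated by the Hamiltonians on $M$. This algebra has dimension $d$, and*
$$M\cong(\mathcal A/I)^{\oplus\rho}. \tag{1.6}$$
*In particular, $h$ is a joint eigenvalue if and only if $L_k(h)$ annihilates two linearly independent elements of $V$. The eigenspace then has dimension exactly $\rho$. For real $\lambda_s$ there are $d$ distinct joint eigenvalues, all real. There are also $d$ distinct ones for generic complex $\lambda_s$.*

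Several earlier results served as models. The oldest is the solution of the quantum Euler top by the Lamé equation, due to Kramers and Ittmann; see [8]. Indeed, (1.1) is a quantum Manakov top for $so_6$. Separation of variables through a quantum spectral curve goes back to Sklyanin [9]; see also [10]. Beilinson and Drinfeld [11] describe quantum Hitchin Hamiltonians by opers, but at the critical level, here $k=-2$.

The closest statements to (C) are those of Mukhin, Tarasov and Varchenko [12] and of Rybnikov [13]. They identify Gaudin algebras with rings of functions on monodromy-free opers, and we borrow their passage from cyclicity to simple spectrum. For integer $k$, skew Howe duality relates (1.1) to the quadratic Hamiltonians of an $so_k$ Gaudin model. The theorem of [13] concerns the algebra that also includes the higher Hamiltonians of that model, and uses opers whose rank grows with $k$. Statement (C) concerns the three Hitchin Hamiltonians alone, gives their relations explicitly, and uses an equation of order three at all levels. Our proof does not rely on these works.

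## 2. Quantum Hamiltonians

We take the following facts from [4, Sections 7 and 8]. One has $r_{st}=(p\cdot\gamma_{st}q)^2$, where the traceless matrix $\gamma_{st}$ has square 1 and is either real symmetric or imaginary skew. Two such matrices anticommute when their pairs of indices share exactly one element, and commute otherwise. With suitable signs, the matrices $\frac i2\gamma_{st}$ are the elementary rotations of $so_6\cong sl_4$. The operators $\sum_{t\neq s}\hat r_{st}/(\lambda_s-\lambda_t)$ commute.

Let $W$ be the space of linear forms in $q$, so that $M=\mathrm{Sym}^kW$. The wedge product defines a symmetric form $\langle\,,\rangle$ on $\Lambda^2W$. We identify a bivector $a\wedge b$ of this six-dimensional space with the map $\xi\mapsto a\langle b,\xi\rangle-b\langle a,\xi\rangle$. There is then an orthonormal basis $E_1,\dots,E_6$ of $\Lambda^2W$ for which
$$\hat r_{st}=4\ell_{st}^2,\qquad \ell_{st}=E_s\wedge E_t\in so(\Lambda^2W)=sl(W).$$
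Here $\ell_{st}$ acts on functions as a vector field.

On $W$ one has $\ell_{st}^2=-\frac14$. For $u\in W$ this gives
$$H(\lambda)\,u^k=k(k-1)\,u^{k-2}\,G(\lambda),\qquad G(\lambda)=f(\lambda)\sum_{s<t}\frac{(\ell_{st}u)^2+\frac1{20}u^2}{(\lambda-\lambda_s)(\lambda-\lambda_t)}. \tag{2.1}$$
The same calculation shows that $G$ is the normal symbol of $H$ at every complex level. That is, one obtains $H$ from $G$ by replacing the coefficients of $u$ with derivatives placed on the right.

Fix a point $q$, and let $J$ be the action on $\Lambda^2W$ of the traceless part of the map $v\mapsto v(q)\,u$. The trace form of $\Lambda^2W$ is twice that of $W$, so
$$(\ell_{st}u)(q)=-J_{st},\qquad J_{st}=\langle E_s,JE_t\rangle .$$
Moreover $J^2=\frac14u(q)^2$, as one sees by diagonalizing when $u(q)\ne0$. Hence
$$\sum_{t\ne s}\Big((\ell_{st}u)^2+\tfrac1{20}u^2\Big)=0\qquad\text{for each }s. \tag{2.2}$$

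Relation (2.2) has two consequences. First, the sum in (2.1) is $O(\lambda^{-4})$ at infinity, so $H(\lambda)$ is a quadratic polynomial, as asserted in (1.1). Second, this sum transforms as a quadratic differential under simultaneous Möbius transformations of $\lambda$ and the $\lambda_s$. Indeed, $d\lambda/(\lambda-\lambda_s)$ changes by a 1-form independent of $s$, whose contribution cancels by (2.2).

## 3. Coordinates adapted to the curve

In order to use Möbius transformations, we allow $f=\sum_if_i\lambda^i$ to have any non-zero leading coefficient. Give $\mathcal R=\mathbb C[\mu]/(f)$ the bilinear form
$$\langle a,b\rangle=\sum_s\frac{a(\lambda_s)\,b(\lambda_s)}{f'(\lambda_s)}.$$
This is the coefficient of $\mu^{-1}$ in the expansion of $ab/f$ at infinity. It vanishes when $a$ and $b$ both have degree at most 2.

Let $[\ ]_+$ denote the polynomial part, and put $f_{(i)}=[f/\mu^i]_+$. For a polynomial $a$ of degree at most 5,
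$$a\,f_{(i)}/f=a\,\mu^{-i}+O(\mu^{-2}). \tag{3.1}$$
Thus $\langle a,f_{(i)}\rangle$ is the coefficient of $\mu^{i-1}$ in $a$.

Take a vector space with basis $w_0,\dots,w_3$, and let $Y$ be the span of $w_0,w_1,w_2$. To $u=\sum u_aw_a$ attach the polynomial $u[\mu]=u_0+u_1\mu+u_2\mu^2$. This identifies $Y$ with the quadratic polynomials. For $u,v\in Y$ define
$$u\wedge v\ \mapsto\ \tfrac12(uv'-u'v),\qquad u\wedge w_3\ \mapsto\ \tfrac12f'u''-\tfrac1{10}f''u'+\tfrac1{60}f'''u. \tag{3.2}$$
On basis vectors this map to $\mathcal R$ reads
$$\begin{aligned}
e_0&=w_0\wedge w_1\mapsto\tfrac12, & e_0^*&=w_2\wedge w_3\mapsto 2f_{(1)}-f_1-\tfrac25f_2\mu-\tfrac1{10}f_3\mu^2,\\
e_1&=w_0\wedge w_2\mapsto\mu, & e_1^*&=w_3\wedge w_1\mapsto f_{(2)}-\tfrac45f_2-\tfrac12f_3\mu-\tfrac15f_4\mu^2,\\
e_2&=w_1\wedge w_2\mapsto\tfrac12\mu^2,\quad & e_2^*&=w_0\wedge w_3\mapsto 2f_{(3)}-\tfrac{19}{10}f_3-\tfrac85f_4\mu-f_5\mu^2 .
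\end{aligned} \tag{3.3}$$
By (3.1) the images satisfy $\langle e_i,e_j\rangle=\langle e_i^*,e_j^*\rangle=0$ and $\langle e_i,e_j^*\rangle=\delta_{ij}$. So (3.2) is an isometry for the volume element $w_0\wedge w_1\wedge w_2\wedge w_3$.

The space $\mathcal R$ has an orthonormal basis whose $s$-th element is supported at $\lambda_s$. Match it with the basis $E_s$ of Section 2. Since $SL_4\to SO_6$ is onto, the resulting isometry comes from an isomorphism of the four-dimensional spaces, possibly after a change of the sign of $E_1$. That change does not affect the operators $\ell_{st}^2$; this is the self-duality of [4]. We may therefore regard the $w_a$ as a basis of $W$, with
$$\langle E_s,a\rangle=\pm\,a(\lambda_s)\big/\sqrt{f'(\lambda_s)}\qquad\text{for }a\in\Lambda^2W=\mathcal R. \tag{3.4}$$

Let $SL_2$ act on $f$ and on $Y$ as on binary forms, and let it fix $w_3$. The first expression in (3.2) is a Jacobian. The value of the second at $\lambda_s$ is
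$$\big(\tfrac12gu''-\tfrac15g'u'+\tfrac1{20}g''u\big)(\lambda_s),\qquad g=f/(\mu-\lambda_s),$$
which is the second transvectant of the quintic $g$ with $u$. Both values are covariant and have degree 2 in the homogeneous coordinates of $\lambda_s$, while $f'(\lambda_s)=g(\lambda_s)$ has degree 4. The coordinates (3.4) are therefore invariant up to sign. Together with the last paragraph of Section 2, this shows that $G(\lambda)$ is $SL_2$-covariant as a function of $u$, $w$, $f$ and $\lambda$.

We need only part of $G$. Put
$$\kappa=u_0w_0+u_1w_1+u_2w_2,\qquad \Delta(u)=\tfrac14u_1^2-u_0u_2 .$$
Give $w_3$ weight $1$, give $u_3$ weight $-1$, and give the other variables weight $0$. The Appendix establishes the following two properties.

(i) $G$ has no terms of weight greater than 1. Its part of weight 1 is independent of $f$ and equals
$$G^+(\lambda)=-w_3\Big[\tfrac12(\kappa-u_3w_3)\,u[\lambda]+(w_2-2\lambda w_1+\lambda^2w_0)\,\Delta(u)\Big]. \tag{3.5}$$

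(ii) At $u_3=0$ one has $G=G^++G^f$, where $G^f$ is independent of $w_3$ and linear in $f$. Its value at the polynomial $f=1$ is
$$G^1(\lambda)=-\Big(\tfrac12w_0u_1+(2w_1-\lambda w_0)u_2\Big)^2+\kappa\,w_0u_2. \tag{3.6}$$

The parts $G^+$ and $G^f$ are separately covariant, since $SL_2$ preserves the weight.

## 4. Quantum spectral curve

We prove (A). Write $n=k+1$. By (ii), the left side of (1.4) has the form $w_3\mathcal D^+F+\mathcal D^fF$. Here $\mathcal D^+$ and $\mathcal D^f$ are differential operators in $x,y$ of order at most 3, with coefficients polynomial in $k$. The first is independent of $f$, and the second is linear in $f$.

It suffices to treat integers $k\ge2$ and functions $F=a(x)b(y)$ with $a,b\in V$, because such functions span all 3-jets. On $V$, the operators $X_h$ and $T$ are multiples of the first transvectant with $h$ and of the third transvectant with $f$. They therefore preserve $V$, and $\mathcal D^+$ and $\mathcal D^f$ are covariant. Binary forms of a given degree form an irreducible representation of $SL_2$. So we need only check $\mathcal D^f=0$ for $f=1$, and $\mathcal D^+F=0$ for $a=1$.

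In the chart (1.3), introduce the commuting vector fields
$$\delta=\partial_{w_2}=\frac{\partial_y-\partial_x}{x-y},\qquad P=\tfrac12\partial_{w_1}+2w_1\partial_{w_2}=\partial_x+x\,\delta .$$

**The part linear in $f$.** The operator with normal symbol (3.6) is
$$H^1(\lambda)=-(P-\lambda\delta)^2+k\,\delta .$$
One $\delta$ comes from normal ordering the square, and $(k-1)\delta$ comes from the last term of (3.6). Put $\nabla=(x-y)^{-1}\circ\partial_x\circ(x-y)$. Since $\delta(x)=-1/(x-y)$, we have
$$P-\delta\circ x=\nabla .$$
For the coefficients $H_j^1$ of $H^1(\lambda)$ it follows that
$$\sum_jH^1_j\circ x^j=-P\nabla+\delta\,\nabla\circ x+k\delta=-\nabla^2+n\delta,$$
$$\sum_jH^1_j\circ jx^{j-1}=2\delta\,(P-\delta\circ x)=2\delta\nabla .$$
Conjugation by $x-y$ turns $X_{x^j}$ into $x^j\nabla-\frac n2jx^{j-1}$. The sum over $j$ in (1.4) thus contributes
$$(-\nabla^2+n\delta)\nabla-n\delta\nabla=-\nabla^3,$$
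applied to $F/(x-y)$. For $f=1$ we have $T=\partial^3$, which contributes $\nabla^3$. Hence $\mathcal D^f=0$.

**The part independent of $f$.** In our chart an element $u\in Y$ is the function $u_0+\frac12u_1(x+y)+u_2xy$. It satisfies
$$u[\lambda]=u+(\lambda-x)u_x+(\lambda-y)u_y+(\lambda-x)(\lambda-y)u_2,\qquad \Delta(u)=u_xu_y-u\,u_2,$$
$$k(k-1)u^{k-2}u_xu_y=(\partial_x\partial_y-\delta)\,u^k .$$
By (3.5), the weight 1 part of $H(\lambda)$ acts on functions of $x,y$ as $-w_3S(\lambda)$, where
$$S(\lambda)=\tfrac{k-1}2\big[k+(\lambda-x)\partial_x+(\lambda-y)\partial_y\big]+(\lambda-x)(\lambda-y)K,\qquad K=\partial_x\partial_y-\tfrac n2\delta .$$
The operators $X_1$, $X_x$, $X_{x^2}$ send $a=1$ to $0$, $-n/2$, $-nx$. With $\varphi=b(y)/(x-y)$, we must therefore show that $S_1\varphi+2S_2(x\varphi)=0$, where $S_j$ are the coefficients of $S(\lambda)$. Direct expansion gives
$$S_1\varphi+2S_2(x\varphi)=\big(\tfrac n2-1\big)(\varphi_x+\varphi_y)+(x-y)K\varphi+2\varphi_y+\frac{n\varphi}{x-y}. \tag{4.1}$$
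The product $(x-y)\varphi$ does not depend on $x$, so
$$\frac{\varphi}{x-y}=-\varphi_x,\qquad (x-y)K\varphi=\big(1+\tfrac n2\big)(\varphi_x-\varphi_y).$$
After substitution, the coefficients of $\varphi_x$ and $\varphi_y$ in (4.1) both vanish. This proves (A).

If $h$ is counted as a quantity of order two, the principal symbol of $L_k(h)$ is $i\xi\,(h-f\xi^2)$. After a rescaling of $\xi$ by $\sqrt8\,\zeta$, the equation $h=f\xi^2$ is the classical spectral curve of [4, Section 7]. This justifies calling $L_k(h)$ the quantum spectral curve.

## 5. Self-duality

The quantum exchange of positions and momenta is the automorphism $q\mapsto\partial_q$, $\partial_q\mapsto-q$ of the algebra of polynomial differential operators. It sends $\ell_{st}$ to $\pm\ell_{st}$, because $\gamma_{st}$ is traceless and is symmetric or skew. It sends the Euler operator $q\cdot\partial_q$ to $-q\cdot\partial_q-4$. So it preserves formula (1.1) and replaces $k$ by $k^*=-k-4$.

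Integration by parts shows that $-X_h^t$ at level $k$ is $X_h$ at level $k^*$. For $f=1$ we have $T=X_1^3$. By covariance,
$$T=X_h^3\qquad\text{when }h=(x-c)^2,\quad f=(x-c)^6. \tag{5.1}$$
This holds for integer $k\geq 2$, and then for all $k$ because both sides are polynomial in $k$. The sixth powers span all sextics, so (1.5) follows.

For the last assertion of (B), regard the left side of (1.4) at level $k^*$ as a differential operator $\mathcal D$ in $x,y,w_3$. It annihilates all functions independent of $w_3$. Hence $\mathcal D=\mathcal D'\circ\partial_{w_3}$ for some differential operator $\mathcal D'$.

The canonical bundle of $\mathbb P^3$ is $\mathcal O(-4)$. Transposition with respect to $dw_1dw_2dw_3$ therefore takes $\ell_{st}$ at level $k^*$ to $-\ell_{st}$ at level $k$, and exchanges the Hamiltonians of the two levels. Also, $dw_1dw_2$ is a constant multiple of $(x-y)\,dx\,dy$. Transpose $\mathcal D$ with respect to $dx\,dy\,dw_3$ and apply the result to $(x-y)\psi$. Using (1.5), we get
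$$L_k(h)\,\psi=\partial_{w_3}\Big(\mathcal D'^{\,t}\big((x-y)\psi\big)\Big).$$
The right side integrates to zero over any closed contour along which $\psi$ is holomorphic and single-valued. The equation in $y$ follows by symmetry. This proves (B).

The only self-dual level is the critical one, $k=-2$. With $D=\zeta\partial$ and $v=h+\frac1{10}f''$, formula (1.2) becomes
$$\zeta\,L_{-2}(h)=D^3+vD+\tfrac12(Dv).$$
This is the symmetric square of the operator $D^2+\frac14v$ on $\Sigma$. At this level we thus recover a second order equation, as one expects from [11].

For integer $k\ge0$, self-duality also acts within $M$. Under the form $(\Psi,\Psi')=\Psi(\partial_q)\Psi'(q)$, the operators $q_a$ and $\partial_{q_a}$ are mutually adjoint. Hence the $\hat r_{st}$, and with them the $H_j$, are symmetric. The form is positive definite on real polynomials, and the $\hat r_{st}$ have real coefficients. For real $\lambda_s$, the $H_j$ are therefore simultaneously diagonalizable with real eigenvalues.

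## 6. Spectrum

Throughout this section $k\ge0$ is an integer, and $\mathcal A$ acts on $M$ by $h_j\mapsto H_j$. Regard $L=L_k(h)$ as an endomorphism of $V\otimes\mathcal A$, and put
$$N=\Lambda^2_{\mathcal A}(\operatorname{coker}L).$$
This is the quotient of $\Lambda^2V\otimes\mathcal A$ by the submodule generated by all $La\wedge b$.

The chart (1.3) identifies $\mathrm{Sym}^kY\subset M$ with the symmetric polynomials of degree at most $k$ in each of $x$ and $y$. We therefore have the classical isomorphism underlying Hermite reciprocity,
$$\sigma:\Lambda^2V\to\mathrm{Sym}^kY,\qquad \sigma(a\wedge b)=\frac{a(x)b(y)-a(y)b(x)}{x-y}.$$
Take (1.4) with $F=a(x)b(y)$, and add to it the same identity with $x$ and $y$ exchanged. The sum says that the $\mathcal A$-linear extension of $\sigma$ annihilates $La\wedge b$. We obtain a homomorphism of $\mathcal A$-modules
$$\sigma:N\to M. \tag{6.1}$$
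We first bound the size of $N$, and then show that the image of (6.1) is almost all of $M$.

**The local structure of $N$.** The operators $X_h$ are skew-adjoint on $V$, since they generate the action of $SL_2$. By (5.1), so is $T$. The form on $V$ has symmetry $(-1)^{k+1}$, and hence $B(h)$ has symmetry $(-1)^k$.

The corank of $B(h)$ is at most 3, because $L$ has order 3. The Wronskian of three independent solutions is a non-zero multiple of $f^{(k-1)/2}$. For even $k$ this is not a polynomial, so the corank is at most 2. For odd $k$ the matrix is skew of odd size, so the corank is 1 or 3.

Over the local ring of a point $h$, the matrix $B$ is congruent to the direct sum of an invertible block and a block that vanishes at $h$. The second block presents $\operatorname{coker}L$. There are three cases.

- If the corank is at most 1, then locally $I=(1)$ and $N=0$.
- If $k$ is even and the corank is 2, the three entries of the symmetric $2\times2$ block generate $I$, and locally $N\cong\mathcal A/I$.
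- If $k$ is odd and the corank is 3, the three entries $\beta_1,\beta_2,\beta_3$ of the skew block generate $I$. The cokernel has generators $v_1,v_2,v_3$ with relations $\beta_iv_j=\beta_jv_i$. The expression $\beta_i\,v_j\wedge v_l$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes. Locally, $N$ is a quotient of $(\mathcal A/I)^3$.

In all cases $IN=0$.

**The dimension of $\mathcal A/I$.** We claim that
$$\dim\mathcal A/I=d. \tag{6.2}$$
For $k=0,1$ the operator $T$ vanishes on $V$, so $I=(h_0,h_1,h_2)$, and (6.2) holds.

For $k\ge2$ we use the following known degrees [14]. In the projective space of symmetric matrices of size $\nu$, the matrices of corank at least 2 form a variety of codimension 3 and degree $\binom{\nu+1}3$. For skew matrices of odd size $\nu$, those of corank at least 3 form a variety of codimension 3 and degree $\frac14\binom{\nu+1}3$. For $\nu=k+2$, the degree is $d$ in either case.

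A non-zero operator of order at most 3 cannot annihilate $V$. So the matrices of $tT+X_h$, with $(t,h)\in\mathbb C^4$, sweep out a $\mathbb P^3$. Its plane $t=0$ misses the determinantal variety, because a first order equation has at most one independent solution. The intersection is thus both projective and affine, hence finite.

At each point of the intersection the corank is exactly 2, respectively 3. By the block decomposition above, the determinantal variety is smooth at such a point and is cut out there by the minors, respectively the Pfaffians. Bézout's theorem now gives (6.2).

**Generators of $M$.** Let $M^{(m)}\subset M$ consist of the polynomials of degree at most $m$ in $w_3$. Thus $M^{(0)}=\mathrm{Sym}^kY$. Let $j=k-m\ge1$ and $\Phi\in\mathrm{Sym}^jY$, and write $\partial_a=\partial/\partial w_a$. By property (i) of Section 3, modulo $M^{(m)}$,
$$H(\lambda)(w_3^m\Phi)\equiv-w_3^{m+1}\Big[c\,(\partial_0+\lambda\partial_1+\lambda^2\partial_2)+(w_2-2\lambda w_1+\lambda^2w_0)\,\Delta(\partial)\Big]\Phi, \tag{6.3}$$
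where $c=\frac12(j-1-m)$.

Every linear form on $\mathrm{Sym}^{j-1}Y$ is $\Phi'\mapsto\Phi'(\partial_u)\phi$ for a homogeneous polynomial $\phi(u_0,u_1,u_2)$ of degree $j-1$. This form annihilates the image of the bracket in (6.3) for all $\lambda$ exactly when
$$c\,u[\lambda]\,\phi+\Delta(u)\big(\partial_{u_2}-2\lambda\partial_{u_1}+\lambda^2\partial_{u_0}\big)\phi=0.$$
Comparing powers of $\lambda$ turns this into
$$\Delta\,d\phi=c\,\phi\,d\Delta .$$
If $\phi\ne0$, contraction with the Euler field gives $j-1=2c$, that is, $m=0$. Then $\phi$ is a multiple of $\Delta^{(k-1)/2}$, which is a polynomial only for odd $k$.

So the classes (6.3) span $M^{(m+1)}/M^{(m)}$, except when $m=0$ and $k$ is odd, where they span a hyperplane. Induction on $m$ gives the following. For even $k$, the map (6.1) is onto. For odd $k$, the module $M$ is generated by $\sigma(N)$ and one more vector $\Psi_*$.

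**Even levels.** Here $N\cong\mathcal A/I$ has dimension $d=\dim M$. The surjection (6.1) is therefore an isomorphism, which is (1.6).

**Odd levels.** The linear substitutions $\gamma_{12}$ and $\gamma_{13}$ act on $M$ and commute with the Hamiltonians. They anticommute with each other because $k$ is odd. Let $M'$ be the sum of the translates of $\sigma(N)$ under the group they generate. Then $IM'=0$.

The quotient $M/M'$ is generated by $\Psi_*$, so its ring of $\mathcal A$-endomorphisms is commutative. That ring contains two anticommuting automorphisms, which forces $M/M'=0$. Hence $IM=0$.

Over each local factor of $\mathcal A/I$, the module $M$ has four generators: three coming from $N$, and $\Psi_*$. So $M$ is a quotient of $(\mathcal A/I)^4$. Both have dimension $4d$, and (1.6) follows.

**Eigenvalues.** By (1.6), the annihilator of $M$ is $I$. The joint eigenvalues are thus the zeros of $I$, which are the points where $L_k(h)$ has corank at least 2 on $V$. Since the $H_j$ are symmetric, the eigenspace at such a point is dual to $M/\sum_j(H_j-h_j)M$. It has dimension $\rho$.

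For real $\lambda_s$, Section 5 shows that $\mathcal A/I$ acts semisimply with real eigenvalues. The action is faithful, so $I$ has $d$ distinct real zeros. Some linear combination of the $H_j$ then has $d$ distinct eigenvalues, and this persists on a Zariski open set of the $\lambda_s$. This completes the proof of (C).

**Eigenfunctions.** The proof also constructs the eigenvectors. Let $p_1,p_2\in V$ be independent solutions of $L_k(h)p=0$. The linear forms $(p_i,\cdot)$ vanish on the image of $L_k(h)$. Hence there is an eigenvector $\psi$ with
$$\big(\psi,\sigma(a\wedge b)\big)=(p_1,a)(p_2,b)-(p_2,a)(p_1,b).$$
For odd $k$ the value $(\psi,\Psi_*)$ may be chosen freely. The remaining values are found successively on $M^{(1)},\dots,M^{(k)}$ from (6.3) and the relations $(\psi,H_j\Psi)=h_j(\psi,\Psi)$.

The case $k=2$ can be checked by hand. The space $M$ is then one half of $\Lambda^3\mathbb C^6$, with a basis labelled by the ten factorizations $f=g_1g_2$ into cubics. On such a basis vector, $\ell_{st}^2$ equals $-1$ if the factorization separates $\lambda_s$ from $\lambda_t$, and $0$ otherwise. The eigenvalues are therefore
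$$h=\tfrac3{10}f''-g_1'g_2'.$$
For $f=(x^3-1)(x^3+1)$ this gives $h=0$. In agreement with (C), the operator
$$L_2(0)=(x^6-1)\partial^3-3x^5\partial^2+6x^4\partial-6x^3$$
annihilates $x$ and $x^2$.

## 7. Conclusions

The classical solution in [4] has a quantum counterpart at every level. The spectral curve becomes the operator (1.2), and self-duality becomes its transposition. At non-negative integer levels, the joint spectrum with its multiplicities is a determinantal scheme in the Hitchin base, with no genericity assumption on the smooth curve. For even $k$, it follows from (1.6) that the three Hamiltonians generate a maximal commutative subalgebra of $\operatorname{End}M$.

Some questions are not treated here. Our eigenfunctions are given by a finite recursion, and a closed formula would be preferable. At non-integer levels we have not inverted the integral transform in (B). It would also be interesting to find an analogue of (C) for the $so_{2g+2}$ Hamiltonians that van Geemen and de Jong [7] attach to hyperelliptic curves of genus $g$.

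## Appendix

We prove properties (i) and (ii) of Section 3. By covariance under translations, it is enough to compute $G(0)$. By continuity we may assume $f_0\ne0$.

For polynomials $a,b$ of degree at most 5, put $\Pi(a,b)=[ab/f]_+(0)$. Partial fractions and (3.4) give
$$\sum_s\frac{\langle E_s,a\rangle\langle E_s,b\rangle}{0-\lambda_s}=\frac{a(0)\,b(0)}{f_0}-\Pi(a,b). \tag{A.1}$$
Extend $\Pi$ to bivectors, and define a contraction $\iota$, by
$$\Pi(a\wedge b,a'\wedge b')=\Pi(a,a')\Pi(b,b')-\Pi(a,b')\Pi(b,a'),\qquad \iota(a\wedge b)=a(0)\,b-b(0)\,a .$$
The sum $\sum_{s<t}J_{st}^2/(\lambda_s\lambda_t)$ is the value on $J$ of the exterior square of the form (A.1). The first term on the right of (A.1) has rank one, so its own exterior square vanishes. Thus (2.1) becomes
$$G(0)=f_0\,\Pi(J,J)-\Pi(\iota J,\iota J)+\tfrac1{20}f_2\,u^2. \tag{A.2}$$

By (3.1), $\Pi(a,f_{(i)})$ is the coefficient of $\mu^i$ in $a$. From (3.3) we read off the following.

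- All $\Pi(e_i,e_j)$ vanish.
- $\Pi(e_1,e_0^*)=2$ and $\Pi(e_2,e_1^*)=\frac12$. The other $\Pi(e_i,e_j^*)$ vanish.
- $e_0(0)=\frac12$ and $e_1(0)=e_2(0)=0$.
- The numbers $\Pi(e_i^*,e_j^*)$ and $e_j^*(0)$ are linear forms in $f_1,\dots,f_6$.

Next we expand $J$, writing $w_b$ also for the number $w_b(q)$. The map $v\mapsto v(q)u$ is the sum of the matrix units $w_b\mapsto w_a$ with coefficients $u_aw_b$. For example, the unit $w_1\mapsto w_0$ sends $e_2$ to $e_1$ and $e_1^*$ to $-e_2^*$, so it is the bivector $e_1\wedge e_2^*$. Treating the other units in the same way gives
$$J=J_++J_0+J_-,$$
$$J_+=w_3\,(u_0\,e_0\wedge e_1+u_1\,e_0\wedge e_2+u_2\,e_1\wedge e_2),\qquad J_0=\sum_{i,j}\alpha_{ij}\,e_i\wedge e_j^*,$$
$$(\alpha_{ij})=\tfrac12(\kappa-u_3w_3)\,\mathbf 1-\begin{pmatrix}w_2\\-w_1\\w_0\end{pmatrix}\begin{pmatrix}u_2&-u_1&u_0\end{pmatrix}.$$
The term $J_-$ is $u_3$ times a combination of the $e_i^*\wedge e_j^*$ with coefficients linear in $w_0,w_1,w_2$. The three terms have weights $1$, $0$ and $-1$.

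Since $\Pi(e_i,e_j)=0$, the quantities $\Pi(J_+,J_+)$, $\Pi(\iota J_+,\iota J_+)$ and $\Pi(J_0,J_+)$ all vanish. So (A.2) has no part of weight 2. We have $\iota J_+=\frac12w_3(u_0e_1+u_1e_2)$, and the $e^*$-component of $\iota J_0$ is $\frac12\sum_j\alpha_{0j}e_j^*$. The part of weight 1 is therefore
$$-2\,\Pi(\iota J_0,\iota J_+)=-w_3\big(u_0\alpha_{00}+\tfrac14u_1\alpha_{01}\big)=-w_3\Big[\tfrac12(\kappa-u_3w_3)\,u_0+w_2\,\Delta(u)\Big]. \tag{A.3}$$

At $u_3=0$, the rest of (A.2) is
$$f_0\,\Pi(J_0,J_0)-\Pi(\iota J_0,\iota J_0)+\tfrac1{20}f_2\kappa^2 .$$
By the list above, the last two terms are linear in $f_1,\dots,f_6$. The coefficient of $f_0$ is
$$\Pi(J_0,J_0)=-4\alpha_{10}^2-2\alpha_{11}\alpha_{20}-\tfrac14\alpha_{21}^2=-\big(\tfrac12w_0u_1+2w_1u_2\big)^2+\kappa\,w_0u_2. \tag{A.4}$$

Finally, $G(\lambda)$ is obtained from $G(0)$ by the translation
$$f\mapsto f(\cdot+\lambda),\qquad u_0\mapsto u[\lambda],\qquad u_1\mapsto u_1+2\lambda u_2,$$
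$$w_1\mapsto w_1-\lambda w_0,\qquad w_2\mapsto w_2-2\lambda w_1+\lambda^2w_0 .$$
It fixes $\kappa$, $\Delta$ and the polynomial $f=1$. It turns (A.3) into (3.5) and (A.4) into (3.6).
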